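\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Limit laminations of minimal $\theta$-graphs]{The classification of limit laminations of minimal $\theta$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hoffman and White described the limits of embedded minimal disks whose rotations about an axis foliate the rest of a ball. We determine exactly which laminations of the Euclidean ball are such limits: they are obtained by freely choosing a $1$-Lipschitz function on a certain metric circle, and one angle for each component of the complement of the limit leaves. For every rotationally invariant metric on the closed ball, we give a necessary and sufficient condition for a family of surfaces to be the family of limit leaves. As a consequence we prove the realization conjecture of Hoffman and White. We also prove that conjecture in hyperbolic space.
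\end{abstract}
\maketitle

\section{Introduction}

A sequence of properly embedded minimal disks in a $3$-manifold subconverges to a minimal lamination away from a closed set where curvature blows up. Colding and Minicozzi \cite{CM4} described the limit near that set, and Bernstein and Tinaglia \cite{BT} restricted the topology of its leaves. The converse problem is to decide which laminations actually occur.

Let $\BB$ be the open unit ball in $\RR^3$, let $Z$ be the vertical axis, and let $\partial_\theta$ be the generator of the rotations about $Z$. Throughout, \emph{invariant} means invariant under those rotations. Hoffman and White \cite{HW} studied properly embedded minimal disks $D\subset\BB$ such that
\begin{equation}\label{cond}
\text{$D$ contains $\BB\cap Z$, and the rotated copies of $D\setminus Z$ foliate $\BB\setminus Z$.}
\end{equation}
Their main theorem \cite[Theorems 1.1 and 2.10]{HW} describes any limit of such disks. The limit leaves are the invariant leaves. The rotated copies of the other leaves foliate the remaining regions. Curvature blows up exactly at the centers of the invariant disks. In this paper we add one more necessary condition and prove the converse.

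\begin{definition}\label{coherent}
A {\bf $\theta$-foliation} is an invariant foliation of $\BB\setminus Z$ by smooth minimal surfaces, together with a continuous unit normal $\nu$ such that $\langle\nu,\partial_\theta\rangle\ge0$. We denote the foliation by $\nu$. A lamination $\LL$ of $\BB\setminus Z$ is {\bf coherent} if
\begin{enumerate}[\upshape(a)]
\item each invariant circle lies in a leaf or meets $\LL$ transversely in exactly two points, which are diametrically opposite, and
\item the rotated copies of the leaves of $\LL$ are the leaves of a $\theta$-foliation.
\end{enumerate}
\end{definition}

The continuity of $\nu$ says that leaves spiral in compatible senses on the two sides of a limit leaf. This is a real restriction. If the equatorial disk is the only limit leaf, then replacing the lower half of $\LL$ by the mirror image of the upper half destroys it.

\begin{theorem}\label{A}
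A lamination of $\BB\setminus Z$ is the limit of a sequence of properly embedded Euclidean minimal disks in $\BB$ satisfying \eqref{cond} if and only if it is coherent.

The same is true for every smooth invariant metric on $\BB$, including the Poincar\'e metric, if the $n$th disk is allowed to be properly embedded in, and to satisfy \eqref{cond} in, a concentric ball of radius $s_n\to1$.
\end{theorem}

Thus a limit lamination amounts to a $\theta$-foliation together with an arbitrary angle for each region between its invariant leaves. Next we list the $\theta$-foliations. Suppose that the metric is invariant and smooth on the closed ball $\overline\BB$. No convexity is assumed.

A {\bf chord} is an oriented invariant minimal annulus of finite area, properly embedded in $\BB\setminus Z$. The Euclidean chords are the punctured horizontal disks and the portions in $\BB$ of catenoids with axis $Z$. A {\bf chain} $R$ is a finite sum of oriented surfaces of revolution in $\overline\BB$ with rectifiable profile curves, and $|R|$ is the sum of their areas. A chain $T$ is {\bf minimizing} if $|T|\le|R|$ for all chains $R$ with $\partial R=\partial T$.

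Let $S$ be the set of invariant circles in $\partial\BB$, all oriented in the same sense, together with one point $o$ that represents both poles. Let $d(a,b)$ be the least area of a chain with boundary $b-a$, and put
\[
\Phi=\{\phi:S\to\RR\ :\ \phi(o)=0,\ \ |\phi(a)-\phi(b)|\le d(a,b)\text{ for all }a,b\}.
\]
The {\bf boundary flux} $\phi_\nu(a)$ of a $\theta$-foliation is the flux of $\nu$ through a surface bounded by the circle $a$.

\begin{theorem}\label{B}
Consider any smooth invariant metric on $\overline\BB$.
\begin{enumerate}[\upshape 1.]
\item The map $\nu\mapsto\phi_\nu$ is a homeomorphism from the space of $\theta$-foliations (with locally uniform convergence of $\nu$) onto $\Phi$ (with uniform convergence).
\item The invariant leaves of $\nu$ are exactly the chords $\sigma$ with $|\sigma|=\phi_\nu(b)-\phi_\nu(a)$, where $\partial\sigma=b-a$.
\item Every $\theta$-foliation is a limit of foliations generated by properly embedded minimal disks in $\BB$ that satisfy \eqref{cond}.
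\end{enumerate}
\end{theorem}

In the Euclidean ball, for example, the curvature blow-up set consists of the heights $z\in(-1,1)$ at which $|\phi_\nu|=\pi(1-z^2)$.

We say that disks $D_n$ satisfying \eqref{cond} {\bf realize} a family $\MM$ of chords if they converge to a lamination, their foliations converge to some $\nu$, and $\MM$ is the family of limit leaves, oriented by $\nu$. A family $\MM$ is {\bf minimizing} if every finite sum of distinct members is minimizing. The {\bf defect} of a chord $\sigma$ relative to such a family is
\[
\delta(\sigma)=\inf\{\,|\sigma|+|R|-|T|\ :\ \partial(\sigma+R)=\partial T\,\}\ \ge 0,
\]
where $R$ is a chain and $T$ is a finite, possibly empty, sum of distinct members of $\MM$.

\begin{theorem}\label{C}
Consider any smooth invariant metric on $\overline\BB$. A family $\MM$ of chords is realized by properly embedded minimal disks in $\BB$ satisfying \eqref{cond} if and only if it is minimizing and contains every chord of defect $0$. For any minimizing family $\MM$, the chords of defect $0$ form the smallest realizable family that contains $\MM$.
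\end{theorem}

Hoffman and White conjectured \cite[Remark 5.7]{HW} that a finite area-minimizing collection of invariant surfaces becomes realizable once one adjoins all the invariant minimizers with the same boundary. This is true.

\begin{corollary}\label{conj}
Let $T$ be a minimizing finite sum of chords, and let $\MM$ consist of all chords that occur in minimizing chains with boundary $\partial T$. Then $\MM$ is realized by properly embedded minimal disks in $\BB$ satisfying \eqref{cond}.
\end{corollary}

It is the sum $T$ that must minimize, and not merely each term; see Remark~\ref{jointly}. The corollary also holds in $\HH^3$, with complete, properly embedded disks (Theorem~\ref{hconj}).

The first limit with a leaf spiraling into a disk is due to Colding and Minicozzi \cite{CM}. Arbitrary closed families of horizontal disks were realized in \cite{HW0}. Catenoids were realized in \cite[Theorems 6.3 and 9.1]{HW}, for families and metrics symmetric under $z\mapsto-z$, in strictly mean convex balls and in $\HH^3$. The necessity of area minimization, proved by calibration, is also from \cite[Theorems 5.4 and 8.3]{HW}.

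The closest later work is that of Del Prete, Manzano and Nelli \cite{DMN}. They extend the theorem of Jenkins and Serrin \cite{JS}, and Mazet's method of divergence lines (see \cite{MRR}), to graphs along a Killing field without zeros, over domains with finitely many sides. Among their examples are graphs in $\RR^3$ that accumulate on catenoids and planes. Those graphs correspond to individual non-limit leaves here.

Our proofs prescribe the flux of a disk instead of its boundary curve. By Calabi's duality (see \cite{DLM}), this is a Dirichlet problem for spacelike surfaces. Statement 2 of Theorem~\ref{B} is the counterpart of the theorem of Bartnik and Simon \cite{BS} on light segments in Minkowski space. The proof of Theorem~\ref{C} uses Rockafellar's construction of potentials \cite{Ro}, and an averaging device familiar from the theory of stretch loci \cite{GK}; compare also \cite{Ba}.

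\subsection*{What is new in this paper}
\begin{enumerate}[\upshape 1.]
\item The structure theorem of \cite{HW} becomes a classification. It covers the non-limit leaves as well as the limit leaves.
\item The possible families of limit leaves, finite or infinite, are characterized without reflection symmetry or mean convexity.
\item For complete disks in $\HH^3$, we characterize the families of limit leaves whose complementary regions each have finitely many sides (Theorem~\ref{D}). Without that hypothesis the analog of Theorem~\ref{C} is false (Proposition~\ref{example}).
\end{enumerate}
We do not determine whether every coherent lamination of $\HH^3$ is a limit of complete disks. For non-Euclidean metrics on $\overline\BB$, we prescribe the angles of the non-limit leaves only for disks in exhausting balls.

\subsection*{Outline of the sections}
Section~\ref{s2} contains the basic properties of $\theta$-foliations. Theorems~\ref{B}, \ref{C} and \ref{A} are proved in Sections~\ref{s3}, \ref{s4} and \ref{s5}, in that order. Sections~\ref{s6} and \ref{s7} concern hyperbolic space. A regularity lemma is proved in the Appendix. Results of \cite{HW} are numbered as in the arXiv version.

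\section{$\theta$-foliations}\label{s2}

In this section $g$ is any smooth invariant metric on $\BB$. Let
\[
V_s=\{(r,z):r>0,\ r^2+z^2<s^2\},\qquad V=V_1 .
\]
On $\BB\setminus Z=V\times(\RR/2\pi\ZZ)$ we can write
\[
g=h+\mu^2(d\theta+A)^2,
\]
where $h$ is a metric on $V$, $\mu=|\partial_\theta|$, and $A$ is a $1$-form on $V$. Norms, gradients and integrals on $V$ refer to $h$, and we use $h$ to identify vectors with $1$-forms. Lengths of curves, however, refer to $\hat h=(2\pi\mu)^2h$. The length of a curve is then the area of the surface it generates, and invariant minimal surfaces correspond to geodesics of $\hat h$. We identify invariant surfaces with their profile curves.

The normal of a $\theta$-foliation has the form
\[
\nu=J\mu^{-1}\partial_\theta-X,\qquad J=\sqrt{1-|X|^2},
\]
where $X$ is a vectorfield on $V$, lifted orthogonally to the orbits. The $\theta$-graph $\{\theta=u\}$ of a function $u$ has area element $W$ and normal $\nu_u$ given by
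\begin{equation}\label{graph}
W=\sqrt{1+\mu^2|du+A|^2},\qquad X_u=\frac{\mu(du+A)}{W},\qquad J_u=\frac1W .
\end{equation}
We call $u$ {\bf minimal} if its graph is minimal.

We use the following from \cite[Lemma 2.5 and Theorem 2.7]{HW}. If $u$ is minimal on $V$, then the graphs of $u$ and $u+\pi$, together with $\BB\cap Z$, form a smooth properly embedded minimal disk satisfying \eqref{cond}. Every disk satisfying \eqref{cond} arises in this way. We call this disk the {\bf double} of $u$.

\begin{lemma}\label{compact}
On each compact subset of $\BB\setminus Z$, the normals of $\theta$-foliations are uniformly Lipschitz. Any sequence of $\theta$-foliations over $V_{s_n}$, where $s_n\le 1$ and $s_n\to1$, subconverges to a $\theta$-foliation over $V$, and the leaves converge smoothly. Every $\theta$-foliation satisfies $\ddiv(\mu X)=0$.
\end{lemma}

\begin{proof}
On a leaf, $\langle\nu,\partial_\theta\rangle$ is a nonnegative Jacobi field, so it is positive or identically zero. In the first case the leaf is stable, and Schoen's estimate \cite{Sc} bounds its curvature on compact subsets of $\BB\setminus Z$. In the second case the leaf is invariant, and the geodesic equation gives such a bound.

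Hence, in balls of a definite size, the leaves are disjoint graphs with uniform estimates. The Harnack inequality for the difference of two such graphs gives the Lipschitz bound, as in \cite{So}. A subsequential limit of the normals is locally Lipschitz and has a minimal integral surface through every point, so it defines a $\theta$-foliation.

Wherever $\nu$ is differentiable, its divergence is the sum of its divergence along the leaf and $\langle\nabla_\nu\nu,\nu\rangle$. Both terms vanish. Finally, $\ddiv_g\nu=-\mu^{-1}\ddiv(\mu X)$.
\end{proof}

Let $*$ be rotation through a right angle in $V$. Choose its sense so that an invariant surface with normal $-X$ has its profile traversed in the direction $*X$, the boundary of the surface being the terminal circle minus the initial circle. By Lemma~\ref{compact} there is a {\bf flux function} $\psi\in C^{1,1}_{\rm loc}(V)$ with
\begin{equation}\label{psi}
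\nabla\psi=2\pi\mu\,{*X}.
\end{equation}
Its increment along a curve is the flux of $\nu$ through the corresponding surface. It is $1$-Lipschitz for $\hat h$. Since $\mu$ vanishes on the axis, $\psi$ extends continuously to the axis with a constant value, which we take to be $0$.

The closed set $\Lambda=\{|X|=1\}$ is the union of the profiles of the invariant leaves. We call these oriented curves the {\bf lines} of $\nu$. We call the components of $V\setminus\Lambda$ the {\bf gaps}, and we fix a point $p_G$ in each gap $G$.

A properly embedded oriented open arc $\sigma$ with tangent $*X$ divides $V$ in two. Its {\bf positive side} is the one into which $X$ points. Let $\chi_\sigma$ be the indicator function of that side.

\begin{lemma}\label{structure}
Let $\nu$ be a $\theta$-foliation.
\begin{enumerate}[\upshape 1.]
\item The lines are the maximal curves along which $\psi$ increases at unit rate. They are properly embedded in $V$, and none lies in $\overline{V_s}$ with $s<1$.
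\item Each gap is simply connected, and its boundary in $V$ is a union of lines. Any two gaps are separated by a line.
\item Over a gap $G$, the leaves are the graphs of $u_G+c$, $c\in\RR$, for a smooth function $u_G$ with $du_G+A=X/(\mu J)$.
\item Suppose that $u_n$ are minimal and $\nu_{u_n}\to\nu$. Then $du_n\to du_G$ locally uniformly on each gap $G$. If a sufficiently short arc from $p$ to $q$ crosses a line transversely toward its positive side, then $u_n(q)-u_n(p)\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{psi}, the curves in Statement 1 are the maximal trajectories in $\Lambda$ of the $\hat h$-gradient of $\psi$. These are the lines. If an end of a line kept returning to a compact set, it would have infinite length, and $\psi$ would be unbounded on that set. If a line lay in $\overline{V_s}$, both ends would therefore tend to the axis, where $\psi=0$. This is impossible since $\psi$ increases along the line.

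By properness, a Jordan curve in a gap encloses no point of $\Lambda$. So gaps are simply connected. Around a point of $\Lambda$, take a flow box for the gradient in which $\psi$ is one of the coordinates. A line contains at most one plaque of the box, and it separates $V$. Hence a gap $G$ meets the box in at most one strip of plaques. It follows that, for each line $\ell$, the set $\ell\cap\partial G$ is open and closed in $\ell$. If it is nonempty, then $G$ contains a one-sided neighborhood of $\ell$. A path from $G$ to another gap leaves $\overline G$ for the last time through such a line, and that line separates the two gaps.

Over a gap the leaves are locally graphs. By \eqref{graph}, the form $X/(\mu J)-A$ is therefore smooth and closed, and Statement 3 follows.

The same formula gives the first part of Statement 4. On a short transverse arc $c$, the quantities $\langle X_{u_n},c'\rangle$ have a positive lower bound for large $n$. The function $J$ is Lipschitz and vanishes at a point of $c$, so $\int_c1/J=\infty$. Now apply Fatou's lemma to $\int_c(du_n+A)$.
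\end{proof}

A coherent lamination thus consists of the invariant leaves of a $\theta$-foliation and, over each gap, the graphs of $u_G$ and $u_G+\pi$, for some choice of the additive constant in $u_G$.

\begin{lemma}\label{limits}
Let $u_n$ be minimal on $V_{s_n}$, where $s_n\le1$ and $s_n\to1$. Suppose that $\nu_{u_n}\to\nu$, and that $u_n(p_G)\to u_G(p_G)$ modulo $2\pi$ for every gap $G$. Then the doubles of the $u_n$ converge smoothly in $\BB\setminus Z$ to the coherent lamination determined by $\nu$ and the $u_G$.

Every sequence of minimal functions on the $V_{s_n}$ has a subsequence satisfying these hypotheses for some $\nu$ and some choice of the $u_G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{compact}, any subsequential limit of the doubles is a union of leaves of $\nu$, and the convergence is smooth. The limit meets every invariant circle, so it contains every invariant leaf. Over the gaps it is identified by Lemma~\ref{structure}(4). The last assertion follows from Lemma~\ref{compact}, since there are only countably many gaps.
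\end{proof}

This proves the ``only if'' part of Theorem~\ref{A}. Recall that the limit leaves of such a limit are its invariant leaves \cite[Theorem 2.10]{HW}, that is, the lines of $\nu$.

\section{Existence of minimal $\theta$-graphs with prescribed flux}\label{s3}

In this section and the next, $g$ is smooth on $\overline\BB$. Then $h$ is uniformly equivalent to the Euclidean metric on $V$, $\mu$ is comparable to $r$, and $\mu|A|$ is bounded. Collapsing the axis to a point $o$ turns $(\overline V,\hat h)$ into a compact length space $(V^*,d)$, in which $S$ is the image of $\partial V$. Chains are finite sums of curves in $V^*$. A chord, having finite length, has two endpoints in $S$. A flux function extends to a $1$-Lipschitz function on $V^*$, and its restriction to $S$ is $\phi_\nu$. In particular $\phi_\nu\in\Phi$.

For a continuous vectorfield $Y$ on $V$ with $|Y|\le1$, and for $u\in BV_{\rm loc}(V)$, define
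\[
F_Y(u)=\int_V\big(W-\mu\langle Y,du+A\rangle\big)+\int_V\mu\big(|D^su|-\langle Y,D^su\rangle\big).
\]
Here $du$ and $D^su$ are the absolutely continuous and singular parts of the derivative $Du$. The functional $\Aa=F_0$ is the area of the graph. The integrand of $F_Y$ is nonnegative, continuous, and convex in the derivative. So $F_Y$ is lower semicontinuous under weak convergence in $BV_{\rm loc}$, by Reshetnyak's theorem \cite[Theorem 2.38]{AFP}. We also need two observations.
\begin{enumerate}[\upshape(F1)]
\item If $|Y|\le\tau<1$, then $F_Y\ge(1-\tau)\Aa$. Thus $F_Y(u)$ controls $\int_V\mu|Du|$.
\item If $Y$ is locally Lipschitz and $\ddiv(\mu Y)=0$, then a compactly supported change of $u$ changes $F_Y$ and $\Aa$ by the same amount. Hence a function of finite area that minimizes $F_Y$ under such changes in an open set is smooth and minimal there, by Lemma~\ref{regularity}.
\end{enumerate}

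\begin{proposition}\label{neumann}
Let $\psi_0\in C^{1,1}_{\rm loc}(V)$ vanish on the axis, and suppose that $\nabla\psi_0=2\pi\mu\,{*Y}$ with $\sup|Y|<1$. Then there is a minimal function $v$ on $V$ whose boundary flux is $\psi_0|_S$, and
\begin{equation}\label{value}
F_Y(v)=\int_V\big(J_v+\mu\langle X_v-Y,A\rangle\big).
\end{equation}
\end{proposition}

\begin{proof}
Note that $F_Y(0)<\infty$. Normalize a minimizing sequence for $F_Y$ to have mean zero on a fixed small disk. By (F1) and the Poincar\'e inequality, it subconverges to a minimizer $v$. By (F2), $v$ is smooth and minimal. No boundary condition was imposed, so
\begin{equation}\label{EL}
\int_V\mu\langle X_v-Y,d\eta\rangle=0
\end{equation}
for every smooth $\eta$ on $V$ with $\int_V\mu|d\eta|<\infty$.

Let $\psi$ be the flux function of $\nu_v$. For $\eta$ smooth on $\overline V$, Stokes' theorem turns \eqref{EL} into $\int_{\partial V}(\psi-\psi_0)\,d\eta=0$. Thus $\psi-\psi_0$ is constant on $\partial V$. The constant is $0$ because both functions vanish on the axis.

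Finally, $W-\mu\langle X_v,dv+A\rangle=J_v$ by \eqref{graph}. This and \eqref{EL} with $\eta=v$ give \eqref{value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $\psi$ is bounded, each line has finite length and so is a chord. A chord $\sigma$ from $a$ to $b$ satisfies $|\sigma|=\phi_\nu(b)-\phi_\nu(a)$ exactly when $\psi$ increases along it at unit rate. So Statement 2 follows from Lemma~\ref{structure}(1).

Next we prove injectivity. Suppose that two $\theta$-foliations, with flux functions $\psi_1$ and $\psi_2$, have the same boundary flux. By Statement 2 they have the same lines, and $\psi_1=\psi_2$ on $\Lambda\cup\partial V$. On a gap, the identity $d(X/(\mu J))=dA$ shows that both functions solve
\[
\ddiv\bigg(\frac{\nabla\psi}{\mu^2\sqrt{1-|\nabla\psi|^2/(2\pi\mu)^2}}\bigg)=f,
\]
where $f$ depends only on $g$. This equation is elliptic on the convex set of gradients $|\nabla\psi|<2\pi\mu$, and it involves only derivatives of $\psi$. So $\psi_1-\psi_2$ obeys the strong maximum principle. It vanishes on the boundary of each gap, and hence everywhere. By \eqref{psi}, the foliations coincide.

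If $\nu_n\to\nu$, then the gradients of the flux functions are uniformly bounded and converge locally uniformly. Hence $\phi_{\nu_n}\to\phi_\nu$ uniformly.

Now let $\phi\in\Phi$ and $0<\tau<1$. Extend $\phi$ to the $1$-Lipschitz function $\min_{a\in S}(\phi(a)+d(a,\cdot))$ on $V^*$. Mollifying with a partition of unity, we get a smooth function on $V$ with the same boundary values and with $\hat h$-gradient at most $\tau^{-1/2}$. Apply Proposition~\ref{neumann} to $\tau$ times this function. We obtain a minimal function $v_\tau$ with boundary flux $\tau\phi$. As $\tau\to1$, the foliations $\nu_{v_\tau}$ subconverge to a $\theta$-foliation with boundary flux $\phi$.

This proves surjectivity and, in view of injectivity, Statement 3. The space of $\theta$-foliations is compact, so the map is a homeomorphism.
\end{proof}

\section{Necessary and sufficient conditions for a family to appear as the limit leaves of a limit lamination}\label{s4}

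Extend each $\phi\in\Phi$ linearly to formal sums of points of $S$. Then $\phi(\partial R)\le|R|$ for every chain $R$ with boundary in $S$, because $\phi$ has a $1$-Lipschitz extension to $V^*$. Call a chord $\sigma$ {\bf tight} for $\phi$ if $|\sigma|=\phi(\partial\sigma)$. By Theorem~\ref{B} and Lemma~\ref{limits}, \emph{a family is realizable if and only if it is the family of all tight chords of some $\phi\in\Phi$.}

\begin{proof}[Proof of Theorem~\ref{C}]
{\bf Step 1: If every member of $\MM$ is tight for $\phi$, then $\MM$ is minimizing, and every chord of defect $0$ is tight for $\phi$.}
Let $T$ be a finite sum of members. If $\partial R=\partial T$, then $|T|=\phi(\partial T)\le|R|$. If instead $\partial(\sigma+R)=\partial T$, then $|T|\le\phi(\partial\sigma)+|R|$. Therefore
\[
0\le|\sigma|-\phi(\partial\sigma)\le\delta(\sigma).
\]

{\bf Step 2: If $\MM$ is minimizing, then there is a $\phi\in\Phi$ for which every member of $\MM$ is tight and every tight chord has defect $0$.}
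Let $x,y\in S$. An \emph{itinerary} from $x$ to $y$ is a sequence $\sigma_1,\dots,\sigma_k$ in $\MM$, where $\partial\sigma_i=b_i-a_i$. Its cost is
\[
d(x,b_1)-|\sigma_1|+d(a_1,b_2)-|\sigma_2|+\dots-|\sigma_k|+d(a_k,y),
\]
or $d(x,y)$ if $k=0$. Put $T=\sum\sigma_i$, and let $R$ be the sum of shortest paths realizing the distances above. Then the cost is $|R|-|T|$, and $\partial R-\partial T=y-x$.

A closed itinerary (one with $x=y$) has nonnegative cost. If the $\sigma_i$ are distinct, this is the hypothesis on $\MM$. Otherwise the itinerary splits at a repeated chord into two shorter closed ones, and we use induction.

Let $D(x,y)$ be the infimum of the costs of itineraries from $x$ to $y$. Deleting a closed portion does not increase the cost, so only itineraries with distinct chords need be considered. We have
\[
D(x,x)=0,\qquad -d\le D\le d,\qquad D(x,x'')\le D(x,x')+D(x',x'').
\]
Hence $D$ is $1$-Lipschitz in each variable, and
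\[
\phi_x=D(x,\cdot)-D(x,o)
\]
belongs to $\Phi$. If $\sigma\in\MM$ goes from $a$ to $b$, then $D(x,a)\le D(x,b)-|\sigma|$. So $\sigma$ is tight for every $\phi_x$.

Choose a dense sequence $x_1,x_2,\dots$ in $S$, and let $\phi=\sum_i2^{-i}\phi_{x_i}$. Then $\phi\in\Phi$, and each member of $\MM$ is tight for $\phi$. Let $\sigma$ be any chord that is tight for $\phi$, going from $a$ to $b$. It is tight for each $\phi_{x_i}$, and hence, by continuity, for $\phi_b$. That is,
\begin{equation}\label{zero}
|\sigma|+D(b,a)=0.
\end{equation}
An itinerary from $b$ to $a$ has $\partial(\sigma+R)=\partial T$. So \eqref{zero} gives $\delta(\sigma)=0$.

By the two steps, the tight chords of this $\phi$ are exactly the chords of defect $0$. By Step 1, they belong to every realizable family containing $\MM$. Both assertions of the theorem follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
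A partial sum of a minimizing chain is minimizing, so the chords of $T$ form a minimizing family. Take $\phi$ from Step 2. A minimizing chain $T'$ with boundary $\partial T$ has $|T'|=|T|=\phi(\partial T')$. So each chord in $T'$ is tight.

Conversely, let $\sigma$ be tight. There are only finitely many itineraries with distinct chords, so the infimum in \eqref{zero} is attained. Thus there are a partial sum $T_1$ of $T$ and a chain $R$ with $\partial(\sigma+R)=\partial T_1$ and $|\sigma|+|R|=|T_1|$. Then $\sigma+R+(T-T_1)$ is a minimizing chain with boundary $\partial T$. Hence $\MM$ is the family of tight chords of $\phi$.
\end{proof}

\begin{remark}\label{jointly}
It is not enough that the surfaces be disjoint and individually minimizing. In the Euclidean ball take nearby heights $c_0<c_1<c_2$. Consider the three minimizing catenoids whose boundary circles have heights
\[
(c_0,c_2),\qquad(c_0+\eps,c_1-\eps),\qquad(c_1+\eps,c_2-\eps).
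\]
For $\eps=0$ their profiles form a triangle. Whatever the orientations, one side ends where another begins. The sum can then be shortened, since a shortest path cannot touch the strictly mean convex sphere between its endpoints. By continuity of $d$, no choice of orientations is minimizing for small $\eps>0$.
\end{remark}

\section{Specifying the non-limit leaves of a limit lamination}\label{s5}

We return to an arbitrary smooth invariant metric on $\BB$. The idea is to correct the angles by inserting jumps along lines. Such jumps cost almost nothing in the functional of Section~\ref{s3}, so the corrected angles survive a second minimization.

\begin{lemma}\label{span}
Let $G_1,\dots,G_m$ be distinct gaps of a $\theta$-foliation. Every real function on $\{G_1,\dots,G_m\}$ is a linear combination of $1$ and of functions $\chi_\ell$, where $\ell$ is a line.
\end{lemma}

\begin{proof}
Suppose $m\ge2$. Consider the nonempty proper subsets of $\{G_1,\dots,G_m\}$ that are cut off by a line. By Lemma~\ref{structure}(2) there are such subsets. Let $P$ be a smallest one, cut off by $\ell$. If $P$ had two elements, some line $\ell'$ would separate them. Since $\ell$ and $\ell'$ are disjoint, the side of $\ell'$ that does not contain $\ell$ would cut off a smaller subset. So $P$ has one element, and its indicator function is $\chi_\ell$ or $1-\chi_\ell$. Remove that element and use induction.
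\end{proof}

\begin{proposition}\label{angles}
Let $\nu$ be a $\theta$-foliation, let $s<1$, and let $p_1,\dots,p_m\in V_s$ lie in distinct gaps $G_1,\dots,G_m$. Given real numbers $\alpha_1,\dots,\alpha_m$, there are minimal functions $w_n$ on $V_s$ such that $\nu_{w_n}\to\nu$ over $V_s$ and $w_n(p_j)\to\alpha_j$ modulo $2\pi$ for each $j$.
\end{proposition}

\begin{proof}
Each $G_j$ either equals $V$ or has a whole line in its boundary. So by Lemma~\ref{structure}(1), it contains a path from $p_j$ to a point outside $\overline{V_s}$. Choose $s'\in(s,1)$ so that $V'=V_{s'}$ contains these paths. We apply Section~\ref{s3} to the closed ball of radius $s'$. All functionals below are taken over $V'$.

{\bf Step 1: Approximating the foliation.}
Let $\tau_n\uparrow1$, and let $v_n$ be given by Proposition~\ref{neumann} with $\psi_0=\tau_n\psi$ and $Y=\tau_nX$. By Theorem~\ref{B}(1), $\nu_{v_n}\to\nu$ over $V'$. By \eqref{value} and bounded convergence,
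\[
F_{\tau_nX}(v_n)\to\int_{V'}J.
\]

{\bf Step 2: Inserting jumps.}
By Lemma~\ref{span}, there are lines $\ell_1,\dots,\ell_q$, independent of $n$, and constants $c_{n,i}$ such that
\[
\tilde v_n=v_n+c_{n,0}+\sum_{i=1}^qc_{n,i}\,\chi_{\ell_i}
\]
satisfies $\tilde v_n(p_j)=\alpha_j$ modulo $2\pi$. Reducing modulo $2\pi$, we may take $c_{n,i}\in[0,2\pi]$. The length of $\ell_i\cap V'$ is finite, because $\psi$ is bounded on $V'$. Along $\ell_i$, the direction of $D\chi_{\ell_i}$ is the unit vector $X$. Therefore
\[
F_{\tau_nX}(\tilde v_n)=F_{\tau_nX}(v_n)+\frac{1-\tau_n}{2\pi}\sum_{i=1}^qc_{n,i}\,|\ell_i\cap V'|\ \to\ \int_{V'}J.
\]

{\bf Step 3: Minimizing again.}
Let $w_n$ minimize $F_{\tau_nX}$ among the functions in $BV_{\rm loc}(V')$ that equal $\tilde v_n$ almost everywhere outside $V_s$. It exists by (F1), and it is smooth and minimal on $V_s$ by (F2). Since
\[
F_{\tau X}=\tau F_X+(1-\tau)\Aa\ge\tau F_X,
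\]
we have $\limsup F_X(w_n)\le\int_{V'}J$.

For a covector $\xi$ at $x$, let $W_\xi$ and $\nu_\xi$ be given by \eqref{graph} with $du=\xi$. Put
\[
e(x,\xi)=W_\xi-\mu\langle X,\xi+A\rangle-J=\tfrac12W_\xi\,|\nu_\xi-\nu|^2\ge0.
\]
The bound on $F_X(w_n)$ gives
\begin{equation}\label{excess}
\int_{V'}e(x,dw_n)+\int_{V'}\mu(1-|X|)\,|D^sw_n|\ \to\ 0.
\end{equation}
Since $W_\xi\ge1$, it follows that $\nu_{w_n}\to\nu$ in $L^2(V_s)$. By Lemma~\ref{compact} the convergence is locally uniform.

{\bf Step 4: The angles are preserved.}
Let $Q\subset G_j\cap V'$ be compact. On $Q$, $|X|$ is bounded away from $1$. So $e(x,\xi)$ vanishes only at $\xi=du_{G_j}(x)$, and it grows linearly in $|\xi|$, uniformly for $x\in Q$. Hence for each $\eps>0$ there is a $C_\eps$ with
\[
|\xi-du_{G_j}(x)|\le\eps+C_\eps\,e(x,\xi)\qquad(x\in Q).
\]
By \eqref{excess}, the total variation of $w_n-u_{G_j}$ on $Q$ tends to $0$. On $Q$ we also have $D\tilde v_n=dv_n\to du_{G_j}$ uniformly. So the total variation of $w_n-\tilde v_n$ tends to $0$ on compact subsets of $G_j\cap V'$.

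By the choice of $s'$, the component of $G_j\cap V'$ that contains $p_j$ has a nonempty open subset outside $\overline{V_s}$. There $w_n=\tilde v_n$. The Poincar\'e inequality now shows that $w_n-\tilde v_n\to0$ in $L^1_{\rm loc}$ on that component. Near $p_j$ both functions are smooth, with uniformly bounded gradients. Hence $w_n(p_j)-\tilde v_n(p_j)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Necessity was proved in Lemma~\ref{limits}. Let $\LL$ be coherent, determined by $\nu$ and by functions $u_G$. Enumerate the gaps. Choose $s_n\uparrow1$ so that $V_{s_n}$ contains the points $p_G$ of the first $n$ gaps (of all the gaps, if there are fewer). Proposition~\ref{angles} and a diagonal argument give minimal functions $u_n$ on $V_{s_n}$ such that $\nu_{u_n}\to\nu$, and such that $u_n(p_G)\to u_G(p_G)$ modulo $2\pi$ for every $G$. By Lemma~\ref{limits} their doubles converge to $\LL$.

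If the metric is Euclidean, the functions $x\mapsto u_n(s_nx)$ are minimal on all of $V$. Their foliations also converge to $\nu$. Moreover $u_n(s_np_G)-u_n(p_G)\to0$, because $du_n$ is bounded near $p_G$. So their doubles, which are properly embedded in $\BB$, converge to $\LL$.
\end{proof}

\section{The hyperbolic case I. Specifying the limit leaves}\label{s6}

We now seek disks that are complete and properly embedded in $\HH^3$. Use the upper halfspace model with $Z$ vertical. Let $t$ be the logarithm of the Euclidean distance to the origin, and let $y$ be the angle with the horizontal. Then $V=\{(y,t):0<y<\pi/2\}$, $A=0$, and
\[
h=\frac{dy^2+dt^2}{\sin^2y},\qquad\mu=\cot y,\qquad\hat h=\lambda^2(dy^2+dt^2),\qquad\lambda=\frac{2\pi\cos y}{\sin^2y}.
\]
The axis is $\{y=\pi/2\}$, which we again collapse to a point. The ideal boundary is $\{y=0\}\cong\RR$. A {\bf chord} now means any oriented maximal geodesic of $\hat h$. We use three known facts.
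\begin{enumerate}[\upshape(H1)]
\item A chord is either a segment $t=\text{const}$ (a totally geodesic plane) or an arc with two distinct ideal endpoints (a catenoid). Only finitely many catenoids have given ideal endpoints. See \cite{BSE,Wa}.
\item If two chords share an ideal endpoint, then the segment of $\{y=\eps\}$ between those two ends has length $O(\eps)$ \cite[Appendix C]{HW}.
\item Let $f:\RR\to\RR$ be smooth, and constant near $+\infty$ and near $-\infty$. Then there is a minimal function $u_f$ on $V$ that extends continuously to $\{y=0\}$ with values $f$ \cite[Theorem 7.1]{HW}. Its double is complete and properly embedded.
\end{enumerate}

For a finite sum $T=\sum\sigma_i$ of chords, let $T_\eps=T\cap\{y\ge\eps\}$ and $\chi_T=\sum\chi_{\sigma_i}$. We call $T$ {\bf minimizing} if every $T_\eps$ is a minimizing chain. Any finite sum of lines of a $\theta$-foliation is minimizing, because $|T_\eps|=\psi(\partial T_\eps)$.

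The values of $\chi_T$ on $\{y=0\}$ form a step function, whose jumps record the oriented ideal boundary of $T$. So $T$ and $T'$ have the same ideal boundary if and only if their step functions differ by a constant.

The next lemma is a version of the argument in \cite[Theorem 8.3]{HW}.

\begin{lemma}\label{ribbon}
Let $T'$ be a finite sum of lines of a $\theta$-foliation. Let $T$ be a minimizing finite sum of chords with the same ideal boundary. Then $T$ consists of lines.
\end{lemma}

\begin{proof}
By (H2), $\partial T_\eps-\partial T'_\eps$ bounds a chain of length $o(1)$. Hence
\[
|T_\eps|\le|T'_\eps|+o(1)=\psi(\partial T'_\eps)+o(1)=\psi(\partial T_\eps)+o(1).
\]
The quantity $|T_\eps|-\psi(\partial T_\eps)$ is nonnegative and does not decrease as $\eps\downarrow0$. So it is zero, and Lemma~\ref{structure}(1) applies.
\end{proof}

\begin{lemma}\label{barrier}
Let $t_0$ lie in an open interval $I$. The ideal point $t_0$ has a neighborhood $U$ in $V$ with the following property: if $f$ equals a constant $c$ on $I$, then $|u_f-c|<1$ on $U$. Consequently, if each $f_n$ is constant on $I$ and $\nu_{u_{f_n}}\to\nu$, then no line of $\nu$ meets $U$.
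\end{lemma}

\begin{proof}
Work in the cover $V\times\RR$. Let $H(\theta_0)$ be the lift of a small open Euclidean half-ball centered at the ideal point $(t_0,\theta_0)$. Choose the radius, independently of $\theta_0$, so that the closure lies in $\{t\in I,\ |\theta-\theta_0|<1,\ y<\pi/4\}$.

If $|\theta_0-c|\ge1$, that closure misses the ideal boundary of the graph of $u_f$. The concentric hemispheres in $H(\theta_0)$ are totally geodesic, so the graph misses $H(\theta_0)$ by the maximum principle. The set $U=\{x:(x,\theta_0)\in H(\theta_0)\}$ does not depend on $\theta_0$. Taking $\theta_0=u_f(x)$ proves the estimate. The last assertion follows from Lemma~\ref{structure}(4).
\end{proof}

\begin{theorem}\label{hconj}
Let $T$ be a minimizing finite sum of chords in $\HH^3$. Let $\MM$ consist of all chords that occur in minimizing finite sums with the same ideal boundary as $T$. Then $\MM$ is realized by complete, properly embedded minimal disks satisfying \eqref{cond}.
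\end{theorem}

\begin{proof}
Let $E$ be the set of ideal endpoints of the chords of $T$, and let $f$ be the step function of $T$. Choose smooth functions $f_N$ equal to $Nf$ outside the $1/N$-neighborhood of $E$, and put $u_N=u_{f_N}$. Pass to a subsequence with $\nu_{u_N}\to\nu$. By Lemma~\ref{limits} it suffices to show that the lines of $\nu$ are the members of $\MM$.

By Lemma~\ref{barrier}, all ideal endpoints of lines lie in $E$. By (H1) there are finitely many lines and gaps. Each component $I$ of $\RR\setminus E$ borders a single gap $G(I)$. Define the \emph{height} of a gap to be $c_N(G)=u_N(p_G)$. Let $G^\pm(\ell)$ be the gaps on the positive and negative sides of a line $\ell$. Lemmas~\ref{barrier} and \ref{structure}(4) give
\begin{equation}\label{heights}
c_N(G(I))=Nf(I)+O(1),\qquad c_N(G^+(\ell))-c_N(G^-(\ell))\to\infty.
\end{equation}

Choose numbers $s_N$ with $\dist(s_N,N\ZZ)\to\infty$. Fix a large $N$, and define an integer-valued function on the gaps by
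\[
k(G)=\big\lceil(c_N(G)-s_N)/N\big\rceil.
\]
By \eqref{heights}, $k$ jumps by an integer $m_\ell\ge0$ across each line $\ell$, and $k(G(I))=f(I)+\lceil-s_N/N\rceil$. Put $T'=\sum m_\ell\,\ell$. Then $k-\chi_{T'}$ is constant, so $T'$ has the same ideal boundary as $T$. By Lemma~\ref{ribbon}, every member of $\MM$ is a line.

Conversely, let $\ell$ be a line. By \eqref{heights} we can choose the $s_N$ to lie strictly between $c_N(G^-(\ell))$ and $c_N(G^+(\ell))$. Then $m_\ell\ge1$. Since $T'$ is minimizing, $\ell\in\MM$.
\end{proof}

The symmetric laminations of \cite[Theorem 9.1]{HW} all satisfy the finiteness hypothesis of the following theorem.

\begin{theorem}\label{D}
Let $\MM$ be a lamination of $V$ by continuously oriented chords. Suppose that each component of its complement is bounded by finitely many chords. Then $\MM$ is realized by complete, properly embedded minimal disks in $\HH^3$ satisfying \eqref{cond} if and only if the following hold for every finite sum $T$ of distinct members of $\MM$:
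\begin{enumerate}[\upshape(i)]
\item $T$ is minimizing;
\item every minimizing finite sum with the same ideal boundary as $T$ consists of members of $\MM$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (i) is necessary, and (ii) is necessary by Lemma~\ref{ribbon}.

For sufficiency, choose members $\sigma_1,\sigma_2,\dots$ whose union is dense in that of $\MM$. Let $T^n$ be the sum of the distinct chords among the first $n$. Apply the proof of Theorem~\ref{hconj} to each $T^n$, and choose one function $u_n$ far out in each of the resulting sequences. After passing to a subsequence, we have $\nu_{u_n}\to\nu$, where each $\sigma_i$ is a line of $\nu$. By continuity, every member of $\MM$ is a line. The boundary values of $u_n$ are a multiple of the step function of $T^n$, except within $1/n$ of the ideal endpoints of $T^n$.

Let $\Omega$ be a complementary component of $\MM$. We must show that $\Omega$ contains no line. Call the ideal endpoints of its sides \emph{vertices}, and call the other ideal points in its closure \emph{free}. A free point has a neighborhood in $V$ that lies in $\Omega$, and $\chi_{T^n}$ is constant on $\Omega$. So after subtracting constants, the boundary values of $u_n$ vanish on a fixed interval about each free point for large $n$.

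By Lemma~\ref{barrier}, the ideal endpoints of any line in $\Omega$ are vertices. Hence there are finitely many such lines, and they cut $\Omega$ into finitely many gaps. The heights $u_n(p_G)$ of the gaps that border free points are bounded. The height difference across each line in $\Omega$ tends to $+\infty$.

Suppose that $\ell$ is a line in $\Omega$. Choose $s_n$ strictly between the heights on its two sides, with $|s_n|\to\infty$. Fix a large $n$. If $s_n>0$, let $k=1$ on the gaps in $\Omega$ of height greater than $s_n$. If $s_n<0$, let $k=-1$ on those of height less than $s_n$. In either case let $k=0$ on the rest of $V$.

Then $k$ vanishes near every ideal point that is not a vertex. It jumps by $0$ or $1$ across each line in $\Omega$, and by $1$ across $\ell$. It jumps by $0$ or $\pm1$ across each side of $\Omega$. Thus
\[
k=\chi_{T'}-\chi_T+\text{const},
\]
where $T$ is a sum of distinct sides of $\Omega$, and $T'$ is a sum of lines that includes $\ell$. The two sums have the same ideal boundary, and $T'$ is minimizing. By (ii), $\ell\in\MM$, a contradiction.
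\end{proof}

\section{The hyperbolic case II. A family that cannot be realized}\label{s7}

Here we show that the finiteness hypothesis of Theorem~\ref{D} cannot be dropped, even if (ii) is strengthened to the analog of the defect condition in Theorem~\ref{C}.

\begin{proposition}\label{example}
There is a locally finite family $\MM$ of disjoint oriented catenoids in $\HH^3$ with the following properties.
\begin{enumerate}[\upshape 1.]
\item Every finite sum $T$ of members is minimizing.
\item For each chord $\sigma\notin\MM$ there is a $\delta>0$ such that
\[
\liminf_{\eps\to0}\big(|T'_\eps|-|T_\eps|\big)\ge\delta
\]
whenever $T$ is a finite sum of members and $T'$ is a finite sum of chords that includes $\sigma$ and has the same ideal boundary as $T$.
\item $\MM$ is not the family of lines of any $\theta$-foliation.
\end{enumerate}
\end{proposition}

\begin{proof}
The distance to the axis is $\rho(y)=2\pi(1/\sin y-1)$. Let $L_\eps(w)$ be the distance from $(\eps,0)$ to $(\eps,w)$. Contracting the $t$ variable shortens curves, so $L_\eps$ is nondecreasing. For small $w$ and $\eps<w$, the path through $(w,0)$ and $(w,w)$ shows that
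\begin{equation}\label{beats}
L_\eps(w)\le2\rho(\eps)-2\pi/w+C.
\end{equation}
Hence the shortest paths stay in $\{y\le3w\}$. As $\eps\to0$ they subconverge to a minimizing catenoid with ideal endpoints $0$ and $w$. (They cannot collapse onto $\{y=0\}$, since by Clairaut's relation the width of a low geodesic is comparable to its height.) Every minimizing catenoid with these endpoints lies in $\{y\le3w,\ 0<t<w\}$, and any two are disjoint by cut and paste.

Let $P=\{\pm j^{-1/7}:j\ge j_0\}$, with $j_0$ large. Near $t$, consecutive points of $P$ are $O(t^8)$ apart. For each interval between consecutive points, let $a$ be its midpoint and $w(a)$ half its length. Let $\MM$ consist of all minimizing catenoids from $a$ to $a\pm w(a)$, for all such $a$. Thus each member joins a midpoint to a nearest point of $P$.

{\bf Proof of 1.}
Let $T$ have initial points $a_1,\dots,a_k$. By (H2), $|T_\eps|=\sum L_\eps(w(a_i))+o(1)$. A chain with boundary $\partial T_\eps$ contains $k$ paths that join the initial points to the terminal points in some order. Since $L_\eps$ is nondecreasing, its length is at least $|T_\eps|-o(1)$. A saving for one $\eps$ would persist for all smaller $\eps$. So $T$ is minimizing.

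{\bf Proof of 2.}
Each ideal end contributes $\rho(\eps)+O(1)$ to the length. So we may assume that $T'$, like $T$, has exactly $2k$ ideal ends. Then $T'$ consists of $k$ paths from the $a_i$ to points of $P$, each a catenoid or a pair of planes. The truncated length of the $i$th path is at least $L_\eps(w(a_i))-o(1)$.

The path containing $\sigma$ exceeds this bound by a positive amount that depends only on $\sigma$. For a pair of planes, this follows from \eqref{beats}. For a catenoid of width greater than $w(a_i)$, it follows by contracting $t$. A catenoid of width $w(a_i)$ that is not in $\MM$ is not minimizing, which settles the last case.

{\bf Proof of 3.}
Suppose that $\MM$ is the family of lines of $\nu$, and put $\eta=\rho-\psi\ge0$. On each segment $t=\text{const}$, the function $\eta$ does not decrease as $y\downarrow0$.

For $b\in P$, the limit of $\eta(\eps,b)$ is finite. Indeed, if $\sigma\in\MM$ ends at $b$, then
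\[
\psi(\eps,b)\ge-\rho(\eps)+|\sigma_\eps|-o(1)=\rho(\eps)-O(1).
\]
The limits at consecutive points $a\pm w(a)$ agree, by (H2), because these points are joined to $a$ by mirror-image lines. Hence $\eta$ is bounded on $\{t\in\overline P\}$. Since $|\partial_t\eta|\le\lambda(y)$, we get $\eta\le C+Ct^8/y^2$ for small $|t|$. In particular $\eta\le C$ on
\[
Q=\{(y,t)\in V:t^4\le y\le y_0\}.
\]
For small $y_0$ the set $Q$ lies in a single gap $G$, because the members of $\MM$ have height $O(t^8)$.

The function $\rho$ is the flux function of the foliation by planes. Its field $X_0$ is a unit vector parallel to $\partial_t$. On hyperbolic unit balls far from $Z$, the Lipschitz bound of Lemma~\ref{compact} is uniform. So $|\nabla^2\eta|\le C\mu$ on the unit $h$-ball about any point of $Q$. Since $\eta\ge0$ on that ball and $\eta\le C$ at its center, Taylor's formula gives $|\nabla\eta|\le C\mu^{1/2}$ on $Q$. By \eqref{psi},
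\[
|X-X_0|\le Cy^{1/2},\qquad J\le Cy^{1/4}\qquad\text{on }Q.
\]

Let $X_1,X_2$ be the components of $X$ in the orthonormal frame parallel to $\partial_y,\partial_t$. Then $u=u_G$ satisfies
\[
du=\frac{X_1\,dy+X_2\,dt}{J\cos y}.
\]
Replacing $u$ by $-u$ if necessary, we find that $\partial_tu>0$ on $Q$, and that
\[
\frac{d}{dt}\,u(t^4,t)\ge\frac c{|t|}\qquad\text{for small }t\ne0,
\]
with $c>0$. As $t\downarrow0$, the second inequality gives $u(t^4,t)\to-\infty$ and $u(t^4,-t)\to+\infty$. The first gives $u(t^4,-t)<u(t^4,t)$. This is a contradiction.
\end{proof}

\appendix
\section{Regularity of area-minimizing $\theta$-graphs}

The following is Miranda's argument for Euclidean graphs (see \cite[Chapter 14]{Gi}), adapted to an invariant metric.

\begin{lemma}\label{regularity}
Let $\Omega\subset V$ be open. Suppose that $u\in BV_{\rm loc}(\Omega)$ minimizes $\Aa$ under compactly supported changes. Then $u$ is smooth and minimal.
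\end{lemma}

\begin{proof}
Lift $g$ to $\Omega\times\RR$, and let $E=\{\theta<u\}$. Let $U\Subset\Omega$ be open. Let $E'$ be a set of finite perimeter in $U\times\RR$ that differs from $E$ only within a compact subset of $U\times\RR$. Put
\[
w=u+\int_\RR(1_{E'}-1_E)\,d\theta.
\]
In coordinates, the projection to $U$ of the vector measure $D1_{E'}$ is $(Dw,-dr\,dz)$. The perimeter of $E'$ is the total variation of $D1_{E'}$ with respect to a norm that does not depend on $\theta$. By Jensen's inequality, it is at least the area of the graph of $w$ over $U$. For the subgraph $E$ itself there is equality, by smooth approximation as in \cite[Theorem 14.6]{Gi}. Hence $E$ minimizes perimeter.

By the regularity theory of minimizing boundaries in dimension three, $\partial E$ is a smooth, properly embedded minimal surface in $\Omega\times\RR$. Its area over each compact subset of $\Omega$ is finite. Translations in $\theta$ are isometries, so the monotonicity formula shows that $\partial E$ is bounded over each such subset. In particular, no component of $\partial E$ is invariant under those translations.

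The outer normal $\nu$ of $E$ satisfies $\langle\nu,\partial_\theta\rangle\ge0$. This Jacobi field does not vanish identically on any component, so it is positive. Thus $\partial E$ crosses each vertical line transversely and exactly once. It is therefore the graph of a smooth function, which equals $u$ almost everywhere.
\end{proof}

\end{document}
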